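# Classification of Integrable Volterra Coupled Systems and Modified Toda Field Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the integrable Volterra coupled systems with any number of fields and arbitrary complex coefficients. An irreducible system has the Painlevé property if and only if it has a zero-curvature representation of Kostant–Adler–Symes type. The systems with these properties form four series and one further example, and we determine which of them are Darboux integrable. The list contains a new $so(2n+1)$ series of modified Toda field equations with infinitely many conservation laws. It contains no system associated with an exceptional Lie algebra.

*2020 Mathematics Subject Classification:* 37K10; 37K30

## 1 Introduction

A standard way to obtain a zero-curvature equation
$$\partial_tU-\partial_xV+[U,V]=0\tag{1}$$
is the Kostant–Adler–Symes scheme, in which $U$ and $V$ may be taken from two complementary subalgebras of an infinite-dimensional Lie algebra. Besides loop algebras, one can use the quasigraded algebras built from pairs of compatible Lie brackets [1, 2].

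Skrypnyk [1] applied this scheme to quasigraded deformations of loop algebras in the principal gradation. He obtained *Volterra coupled systems*
$$\partial_tu_i=u_i\beta_i(v),\qquad \partial_xv_j=v_j\alpha_j(u).\tag{2}$$
Here the $\alpha_j$ are the simple roots and the lowest root of $gl(n)$, $so(2n+1)$, $sp(n)$ or $so(2n)$, and the $\beta_i(v)=\sum_j\beta_{ij}v_j$ are certain linear forms. The substitution $u_i=\partial_x\psi_i$, $v_j=e^{\alpha_j(\psi)}$ gives the *modified Toda field equations*
$$\partial^2_{xt}\psi_i=\partial_x\psi_i\sum_j\beta_{ij}e^{\alpha_j(\psi)}.$$

The $gl(n)$ chain goes back to [3, 4], and complete sets of integrals of its open reductions are given in [5]. Non-Abelian versions were constructed in [6], and a class of shift-invariant lattices was classified in [7]. For exponential systems there are classification theorems based on characteristic Lie algebras [8] and, in one dimension, on singularity analysis [9]. We know of no such theorem for the class (2).

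In the present paper we classify the systems (2) with arbitrary linear forms $\alpha_j,\beta_i$, assuming no root system and no shift invariance. We show that the Painlevé property and the Kostant–Adler–Symes scheme select the same irreducible systems. These are the periodic chains and the chains with open or "forked" ends (Theorem 1). We also find all Darboux integrable cases (Theorem 2). It follows that no deformation of the bracket gives an irreducible system (2) for $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.

The classification also shows that the list in [1] is incomplete. The first member of the missing series is
$$\begin{aligned}
\partial_tu_1&=u_1(v_++v_-),&\partial_xv_\pm&=v_\pm(u_++u_-\mp u_1),\\
\partial_tu_\pm&=u_\pm(\pm v_2-v_+-v_-),\qquad&\partial_xv_2&=-v_2(u_++u_-).
\end{aligned}\tag{3}$$
To our knowledge this series is new. The $so(2n+1)$ system of [1] is its reduction $u_-=0$.

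Section 2 describes the list and characterizes it by three conditions on the coefficients. Section 3 treats $U$–$V$ pairs. Section 4 treats the Painlevé property, conservation laws and characteristic algebras. Section 5 contains the main theorems and examples.

## 2 Volterra coupled systems

We denote the fields of both types, $u$ and $v$, by $z_a$ and write (2) as
$$\partial_az_a=z_a\sum_bM_{ab}z_b.$$
Here $\partial_a=\partial_t$ for type $u$ and $\partial_a=\partial_x$ for type $v$. The entry $M_{ab}\in\mathbb C$ vanishes when $a$ and $b$ have the same type.

We draw an *arrow* $b\to a$ if $M_{ab}\ne0$, and call two opposite arrows a *bond*. A system is *irreducible* if it has at least two fields and this directed graph is strongly connected, so that no proper set of its equations is closed. A *subsystem* is obtained by setting some fields equal to zero.

Rescaling a field multiplies its column of $M$ by a constant. Two fields of the same type with equal rows and equal columns are *clones*. Their ratio depends on one variable only, and they can be merged into their sum. Systems are *equivalent* if they differ by renumbering, rescaling, the exchange $x\leftrightarrow t$, and merging or splitting of clones.

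In the examples the fields are placed at *sites* $k$. Odd sites have type $u$, even sites have type $v$, and $w_k$ is the sum of the fields at site $k$.

**Example 1.** For even $m\ge4$, the periodic chain $\mathsf P_m$ has one field at each site:
$$\partial_kw_k=w_k(w_{k+1}-w_{k-1}),\qquad k\in\mathbb Z/m\mathbb Z.$$

**Example 2.** For $m\ge3$, the chain with two forks $\mathsf F_m$ has sites $1,\dots,m$. Its fields are labelled by triples $(k,\varepsilon,\eta)$ with $\varepsilon,\eta=\pm1$. The value $\varepsilon=-1$ is allowed only for $k=2$, and $\eta=-1$ only for $k=m-1$. The equations are
$$\partial_kz=z(\eta\,w_{k+1}-\varepsilon\,w_{k-1}),\qquad w_0=w_{m+1}=0.\tag{4}$$
For $m\ge4$ each of the sites $2$ and $m-1$ carries two fields $z_\pm$. For $m=3$ the middle site carries four fields. The reflection $k\to m+1-k$, $z\to-z$ exchanges the two ends.

**Example 3.** Removing from $\mathsf F_m$ the fields with $\eta=-1$ gives the chain with one fork $\mathsf H_m$, $m\ge3$. Removing also the field with $\varepsilon=-1$ gives the open chain $\mathsf O_m$, which makes sense for $m\ge2$. Removing one middle field from $\mathsf F_3$ gives a system $\mathsf F_3'$.

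We call $\mathsf O_m$, $\mathsf H_m$, $\mathsf P_m$, $\mathsf F_m$, $\mathsf F_3'$ *the list*. For nonzero deformation parameters, the systems of [1] are as follows.

| Algebra in [1] | System |
|---|---|
| $gl(n)$ | $\mathsf P_{2n}$ |
| $so(2n)$ | $\mathsf F_{2n-1}$ |
| $so(2n+1)$ | $\mathsf H_{2n}$ |
| $sp(n)$ | $\mathsf O_{2n-1}$ and two fields found by quadrature |

We shall use the following conditions.

- **(C0)** Every arrow ending at a field that lies in a bond is itself part of a bond.
- **(C1)** $M_{ab}\ne0$ if and only if $M_{ba}\neq0$.
- **(C2)** The nonzero entries of each column of $M$ agree up to sign.
- **(C3)** If $M_{ac}=M_{bc}\ne0$, then the columns $a$ and $b$ are proportional.

**Proposition 1.** *An irreducible system satisfying (C1)–(C3) is equivalent to a system of the list.*

*Proof.* By (C2) we can rescale so that all entries are $0$ or $\pm1$ and proportional columns are equal. Define a site to be a class of fields with equal columns. Whether $M_{ab}$ vanishes depends only on the site of $b$ for fixed $a$. By (C1) it also depends only on the site of $a$ for fixed $b$. The sites therefore form a connected bipartite graph.

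By (C3), the entries $+1$ of a column lie in a single site, and so do the entries $-1$. Hence a site has at most two neighbours. If it has two, its column equals $+1$ on one and $-1$ on the other. Thus the graph of sites is a path or an even cycle.

Number the sites consecutively. Change signs of fields so that the column of each site $k$ with two neighbours is $+1$ on $k-1$ and $-1$ on $k+1$. For a cycle, merging clones gives $\mathsf P_m$. For a path, the two end columns consist of arbitrary signs, so all equations have the form (4). After merging clones, each label occurs at most once.

It remains to use the reflection and the sign changes of $w_1$ and $w_m$.

- For $m\ge4$ we obtain $\mathsf O_m$, $\mathsf H_m$ or $\mathsf F_m$.
- For $m=3$, one, three or four middle fields give $\mathsf O_3$, $\mathsf F_3'$ or $\mathsf F_3$. Two middle fields differ in exactly one sign, because the end columns are not proportional. This gives $\mathsf H_3$.
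- For $m=2$, each site has one field or two fields with opposite rows. This gives $\mathsf O_2$, $\mathsf O_3$ or $\mathsf P_4$. ∎

## 3 Quasigraded Lie algebras and $U$–$V$ pairs

### 3.1 General case

**Definition.** A *split representation* of (2) consists of:

- a Lie algebra $\mathfrak L$ of finite dimension over some field $\mathbb F\supseteq\mathbb C$;
- complex subalgebras $\mathfrak L_\pm\subset\mathfrak L$ with $\mathfrak L_+\cap\mathfrak L_-=0$;
- nonzero elements $T_a$, lying in $\mathfrak L_+$ for type $u$ and in $\mathfrak L_-$ for type $v$.

We require that $U=\sum u_iT_i$ and $V=\sum v_jT_j$ satisfy (1) on all solutions. Equivalently,
$$[T_a,T_b]=M_{ba}T_b-M_{ab}T_a\quad\text{for $a,b$ of different types.}\tag{5}$$

This covers the scheme of [1] for every finite-dimensional $\mathfrak g$ and every compatible bracket $F$. One takes $\mathfrak L=\mathfrak g\otimes\mathbb C(\lambda)$ with the bracket $[\cdot,\cdot]-\lambda F$, and puts $\mathfrak L_+=\mathfrak g[\lambda]$, $\mathfrak L_-=\lambda^{-1}\mathfrak g[\lambda^{-1}]$. A spectral parameter on any algebraic curve is also allowed.

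The existence of a split representation over a given field passes to subsystems. It also passes to equivalent systems, since clones can be given the same $T_a$.

**Proposition 2.** *A system with a split representation satisfies (C0). If it is irreducible, it satisfies (C1)–(C3).*

*Proof.* We may assume that $\mathfrak L_\pm$ are generated by the $T_a$. We use two observations.

(a) If $[X,Y]=\kappa Y$ with $\kappa\neq0$, then $\operatorname{ad}Y$ is nilpotent. Indeed, $n\kappa(\operatorname{ad}Y)^n=[\operatorname{ad}X,(\operatorname{ad}Y)^n]$ has trace zero for every $n\geq1$.

(b) Let $Y=\sum c_bT_b$ be a complex combination of generators of one type, say $v$. For $a$ of type $u$, relation (5) gives
$$[Y,T_a]\equiv\Big(\sum_bM_{ab}c_b\Big)T_a\pmod{\mathfrak L_-}.\tag{6}$$
Since $T_a\notin\mathfrak L_-$, nilpotency of $\operatorname{ad}Y$ implies $\sum_bM_{ab}c_b=0$ for all $a$.

Suppose that $M_{ba}\neq0$ and $M_{ab}=0$. Then $[T_a,T_b]=M_{ba}T_b$, so column $b$ vanishes by (a) and (b). This proves (C0). It also proves (C1), because an irreducible system has no zero column.

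Next let $M_{ac}=M_{bc}=\kappa\ne0$, and put $Y=M_{cb}T_a-M_{ca}T_b$. Then $[T_c,Y]=\kappa Y$. Hence $M_{cb}M_{da}=M_{ca}M_{db}$ for all $d$. Together with (C1) this gives (C3).

Finally let $p=M_{ac}$ and $q=M_{bc}$ be nonzero, with $c$ of type $v$, say. By (5), $\mathfrak L_+\oplus\mathbb CT_c$ is a subalgebra. Let $\ell$ denote the coefficient of $T_c$ in it. The bracket of $X-\ell(X)T_c$ and $Y-\ell(Y)T_c$ lies in $\mathfrak L_+$, so
$$\ell([X,Y])=\ell(X)\ell([T_c,Y])-\ell(Y)\ell([T_c,X]).$$
The elements $Z_a=[T_c,T_a]$ and $Z_b=[T_c,T_b]$ are eigenvectors of $\operatorname{ad}T_c$ with eigenvalues $p$ and $q$. By (C1), $\ell$ is nonzero on both. Induction gives
$$\ell\big((\operatorname{ad}Z_a)^nZ_b\big)=\ell(Z_a)^n\ell(Z_b)\prod_{k=0}^{n-1}\big(q+(k-1)p\big).$$
By (a) the left side vanishes for large $n$, so $q/p\in\mathbb Z$. By symmetry $p/q\in\mathbb Z$. This proves (C2). ∎

### 3.2 Case of matrix Lie algebras

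We now construct $U$–$V$ pairs for the whole list by assigning to each field an edge of an auxiliary graph.

For $\mathsf P_m$ the vertices form $\mathbb Z/m\mathbb Z$, and $w_k$ corresponds to the edge $(k-1,k)$. For $\mathsf F_m$ the vertices are $0,\dots,m$. The field $(k,\varepsilon,\eta)$ corresponds to the edge $(p,q)$ with
$$p=\begin{cases}k-1,&\varepsilon=1,\\0,&\varepsilon=-1,\end{cases}\qquad q=\begin{cases}k,&\eta=1,\\m,&\eta=-1.\end{cases}$$
For $m\ge4$ this graph is a path with a triangle at each end, and for $m=3$ it is a tetrahedron. For a subsystem we delete the edges of the removed fields.

Let $R$ and $S$ be the symmetric adjacency matrices of the edges of types $u$ and $v$. Put $G=R+\lambda S$, and equip the skew-symmetric matrices over $\mathbb C(\lambda)$ with the bracket
$$[X,Y]_G=XGY-YGX,$$
which is of the kind used in [1, 2]. Let $\mathfrak L_+$ consist of the polynomials in $\lambda$, and let $\mathfrak L_-$ consist of the polynomials in $\lambda^{-1}$ without constant term. Both are subalgebras. We write $a\wedge b=ab^\top-ba^\top$ and $E_{pq}=e_p\wedge e_q$.

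**Proposition 3.** *For every system of the list, the elements $T_{pq}=E_{pq}/G_{pq}$ attached to the edges form a split representation. Equation (1) is equivalent to the system.*

*Proof.* Matrix multiplication gives
$$[E_{pq},E_{rs}]_G=G_{qr}E_{ps}-G_{qs}E_{pr}-G_{pr}E_{qs}+G_{ps}E_{qr}.\tag{7}$$
Since $G_{qq}=0$, two edges with a common vertex satisfy
$$[T_{pq},T_{qs}]_G=-T_{pq}-T_{qs},\qquad T_{qp}=-T_{pq}.\tag{8}$$
This is (5) for the edges $(p,k)$ and $(k,q)$ at the sites $k$ and $k+1$. The remaining pairs at neighbouring sites occur in the forks, where (8) gives
$$[T_{01},T_{0q}]_G=T_{0q}-T_{01},\qquad[T_{pm},T_{m-1,m}]_G=T_{pm}-T_{m-1,m}.$$
These are (5) for $\varepsilon=-1$ and for $\eta=-1$.

Non-neighbouring sites of different parity are at distance at least three. No edge of the graph joins an endpoint of an edge at one such site to an endpoint of an edge at the other. So the bracket (7) vanishes, as (5) requires.

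The last assertion holds because the $T_{pq}$ are linearly independent. ∎

**Remark 1.** Up to a factor, relations (8) occur in the tetrahedron algebra of Hartwig and Terwilliger [10]. The graph model was suggested by Luna's combinatorics of spherical varieties [11], but no result of that theory is used.

## 4 Painlevé property, conservation laws and characteristic algebras

### 4.1 The Goursat problem

Prescribe holomorphic data $u(x,0)$ and $v(0,t)$. Picard iteration gives a unique solution of (2) near the origin, and it depends holomorphically on parameters.

**Definition.** The system has the *Painlevé property* if, for all entire data, this solution extends meromorphically to $\mathbb C^2$.

The property passes to subsystems.

**Lemma 1.** *Let a system have the Painlevé property, and linearize it at a solution with entire data. Then every solution of the linearized system with entire data is meromorphic on $\mathbb C^2$.*

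*Proof.* We use Rothstein's theorem [12]. Let $f(\kappa,x,t)$ be holomorphic in a polydisc, and suppose that for each $\kappa$ it extends meromorphically in $(x,t)$ to $\mathbb C^2$. The theorem states that $f$ then extends meromorphically to the product of the $\kappa$-disc and $\mathbb C^2$.

Apply this to the solution with data $z^0+\kappa\,\delta z^0$. It is holomorphic at the origin, so its polar set does not contain the hyperplane $\kappa=0$. Its $\kappa$-derivative at $\kappa=0$ is therefore meromorphic. ∎

The next proof follows the Kovalevskaya–Lyapunov method, compare [9].

**Proposition 4.** *A system with the Painlevé property satisfies (C0). If it is irreducible, it satisfies (C1)–(C3).*

*Proof.* A bond can be rescaled to $\partial_tu=uv=\partial_xv$. The solution with both data equal to $1$ is
$$\bar u=-\partial_x\log s,\qquad\bar v=-\partial_t\log s,\qquad s=e^{-x}+e^{-t}-1.$$
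It has simple poles on the curve $s=0$.

*(C0).* Suppose that a third field has a one-way arrow to $v$, with coefficient rescaled to $1$. In the three-field subsystem we may take this field equal to a constant $\kappa$. Then $\partial_tu=uv$ and $\partial_xv=v(u+\kappa)$. With data $u=v=1$, integration in $t$ gives
$$\partial_xu/u-u+1=\kappa\log u.$$
Differentiate at $\kappa=0$. By Lemma 1, $\log\bar u$ would be meromorphic, which is false.

*(C1).* Take a shortest directed cycle, of length $2n$. There are no other arrows between its fields. After rescaling, it defines the subsystem $\partial_kz_k=z_kz_{k-1}$, $k\in\mathbb Z/2n\mathbb Z$. This has the solution $\bar z_k=\bar u$ or $\bar v$, according to type. Since $\bar z_{k-1}=-\partial_k\log s$, the linearization has the solution
$$\delta z_k=\bar z_k\,\omega^{-k}s^{-\omega},\qquad\omega=e^{\pi i/n}.$$
Its data are exponentials, so Lemma 1 forces $\omega\in\mathbb Z$. Thus $n=1$ and a bond exists.

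Every field has a directed path to this bond. Applying (C0) backwards along these paths shows that every field lies in a bond. Then (C0) gives (C1).

*(C2).* Let $M_{ac}$ and $M_{bc}$ be nonzero, with $a$ of type $u$, say. Place $(\bar u,\bar v)$ on the bond $(a,c)$ and set the other fields to zero. The linearized equation for $z_b$ with datum $1$ has the solution $\bar u^{M_{bc}/M_{ac}}$. So the exponent is an integer. By symmetry its inverse is an integer too.

*(C3).* Let $c$ have type $u$, say, and rescale so that $M_{ac}=M_{bc}=M_{ca}=M_{cb}=1$. For every $\gamma\in\mathbb C$ there is a solution
$$z_c=\bar u,\qquad z_a=\gamma\bar v,\qquad z_b=(1-\gamma)\bar v,$$
with the other fields zero. For any other field $z_d$ of type $u$, the linearized equation has the solution $\bar u^{\gamma M_{da}+(1-\gamma)M_{db}}$. The exponent must be an integer for all $\gamma$. Hence $M_{da}=M_{db}$. ∎

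The converse uses two standard ideas: solving the Goursat problem by factorization [13], and deducing meromorphy from Fredholm theory [14].

**Proposition 5.** *Every system equivalent to a system of the list has the Painlevé property.*

*Proof.* First take a system of the list, with the pair of Proposition 3. Let $\mathcal W=\mathcal W_+\oplus\mathcal W_-$ be the Banach space of matrix Laurent series in $\lambda$ with absolutely summable coefficients. The two summands contain the non-negative and the negative powers. Both are subalgebras for the associative product $X*Y=XGY$. Adjoin a unit $\mathbf 1$.

Near the origin, solve
$$\partial_x\Psi=U*\Psi,\qquad\partial_t\Psi=V*\Psi,\qquad\Psi(0,0)=\mathbf 1.$$
The functions $\Psi(x,0)$, $\Psi(0,t)$ and their inverses solve linear ordinary differential equations with entire coefficients, so they are entire. Since $U\in\mathcal W_+$ and $V\in\mathcal W_-$, we have
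$$\Psi=(\mathbf 1+Y)*\Psi(x,0)=(\mathbf 1+X)*\Psi(0,t),\qquad X\in\mathcal W_+,\quad Y\in\mathcal W_-.$$
Define the entire function $Z$ by $\mathbf 1+Z=\Psi(x,0)*\Psi(0,t)^{-1}$, and let $\pi_-$ be the projection onto $\mathcal W_-$. Then
$$X=Z+Y(I+GZ),\qquad\pi_-\big(Y(I+GZ)\big)=-\pi_-Z.$$

The map $\mathbf 1+Z\mapsto I+GZ$ turns $*$ into the ordinary matrix product. So the symbol $I+GZ$ is invertible, and the Toeplitz operator $Y\mapsto\pi_-(Y(I+GZ))$ is Fredholm. This operator is entire in $(x,t)$ and equals the identity at the origin.

By the analytic Fredholm theorem [15], a holomorphic family of Fredholm operators on a connected manifold that is invertible at one point has a meromorphic inverse. Hence $Y$ and $X$ are meromorphic on $\mathbb C^2$.

Write $X=X_0+O(\lambda)$ and $Y=Y_1\lambda^{-1}+O(\lambda^{-2})$. The equations for $\Psi$ give
$$U=(\partial_xX_0)(I+RX_0)^{-1},\qquad\lambda V=(\partial_tY_1)(I+SY_1)^{-1}.$$
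Both inverted matrices equal $I$ at the origin. Thus the fields are meromorphic.

It remains to split a field $z$ into clones. Each clone equals its datum times a common factor $\mathcal E$. If $z\not\equiv0$, then $\mathcal E$ is the quotient of $z$ by its datum. If $z\equiv0$, then $\mathcal E$ is the variation $\delta z$ with datum $1$, and Lemma 1 applies. In both cases $\mathcal E$ is meromorphic. ∎

### 4.2 Conservation laws

**Proposition 6.** *For $m\ge4$ the system $\mathsf F_m$ has, in each characteristic direction, infinitely many local conserved densities that are linearly independent modulo total derivatives. For nonzero constant fields, each of the matrices $UG$ and $VG$ has an eigenvalue that depends on $\lambda$.*

*Proof.* The map $X\mapsto XG$ turns $[\cdot,\cdot]_G$ into the ordinary commutator. Consider either of the equations $\partial_x\chi=UG\chi$ and $\partial_t\chi=VG\chi$, replacing $\lambda$ by $\lambda^{-1}$ in the second. Call the sites whose fields enter the chosen equation *active*. Their number is $r\ge2$.

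Put $\sigma=\chi_0+\chi_1$ and $\tau=\chi_0-\chi_1$. An active site $k$ contributes the equations
$$\begin{aligned}
3\le k\le m-2:\quad&\chi_{k-1}'=w_k(\chi_{k-1}+\lambda\chi_{k+1}),\quad\chi_k'=-w_k(\chi_k+\lambda\chi_{k-2});\\
k=1:\quad&\sigma'=w_1\tau,\quad\tau'=w_1(\sigma+2\lambda\chi_2);\\
k=2:\quad&\chi_2'=-w_2\chi_2-\lambda(z_+\chi_0+z_-\chi_1),\\
&\chi_0'=z_-(\sigma+\lambda\chi_3),\quad\chi_1'=z_+(\sigma+\lambda\chi_3).
\end{aligned}$$
The right end is obtained by the reflection $\chi_p\to\chi_{m-p}$, $z\to-z$. In the equations of site $3$ one reads $\lambda\sigma$ in place of $\lambda\chi_1$, and similarly at site $m-2$.

Each active site supplies two groups of unknowns: $\{\chi_{k-1}\},\{\chi_k\}$, or $\{\sigma\},\{\tau\}$, or $\{\chi_2\},\{\chi_0,\chi_1\}$. The $2r$ groups form a cycle in which the derivative of each group involves itself and the next group. The only other terms are $w_1\sigma$ in $\tau'$ and its mirror image.

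In the three cases above, the product of the two links of the cycle belonging to the site is
$$-\lambda^2w_k^2,\qquad2\lambda w_1^2,\qquad-2\lambda^2z_+z_-.\tag{9}$$
The product around the whole cycle is therefore $\nu^{2r}:=\pm4\lambda^{m-1}\Pi$. Here $\Pi$ is the product over active sites of $w_k^2$, with $z_+z_-$ in place of $w_k^2$ at a fork.

Rescale the groups by powers of $\lambda$ so that every link carries the factor $\zeta=\lambda^{(m-1)/2r}$. The matrix of the equation becomes $\zeta\Lambda+\Lambda_0+\zeta^{-1}\Lambda_1$. The matrix $\Lambda$ is block cyclic, and its nonzero eigenvalues are the $2r$ values of $\nu/\zeta$, each simple.

We now apply the usual formal diagonalization [16]. A gauge transformation, given by a series in $\zeta^{-1}$ with local coefficients, splits off a scalar block $\rho=\nu+\cdots$. The corresponding diagonal entry of the commutator in (1) vanishes. So all coefficients of $\rho$ are conserved densities.

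On constant fields, total derivatives vanish and $\rho$ is an eigenvalue. Replace the prime by multiplication by $\rho$ and eliminate the unknowns around the cycle. Site $k$ contributes its factor (9) divided by $\rho^2-w_k^2$. Hence
$$\prod_{k\text{ active}}(\rho^2-w_k^2)=\nu^{2r}.$$
Lagrange inversion gives $\rho=\nu+\sum_{j\ge1}c_j\nu^{1-2j}$, where
$$c_j=-\frac1{2j-1}\,[y^j]\prod_{k\text{ active}}(1-w_k^2y)^{(2j-1)/2r}$$
and $[y^j]$ denotes the coefficient of $y^j$. The exponent is not an integer, so $c_j$ has degree exactly $2j$ in each $w_k$.

Multiply the fields of one active site by $s$ and those of another by $s^{-1}$. Then $\Pi$ stays fixed, while $c_j$ grows exactly as $s^{2j}$ when $s\to\infty$. This proves linear independence. It holds even modulo functions of $\Pi$ and its derivatives. ∎

### 4.3 Characteristic Lie algebras

Let $\mathcal F$ be the field of rational functions of the $u_i$ and their $x$-derivatives, and let $D=\partial_x$. By (2), $\partial_t$ acts on $\mathcal F$ as $\sum_jv_jX_j$, where the derivations $X_j$ are determined by
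$$X_ju_i=M_{ij}u_i,\qquad[X_j,D]=\alpha_j(u)X_j.$$
The *characteristic Lie algebra* is the $\mathcal F$-span of the $X_j$ and their iterated commutators. A second one is defined by exchanging the two types.

The system is *Darboux integrable* if both algebras have finite dimension. This is the standard criterion for the existence of complete sets of characteristic integrals [8, 17].

Let $\mathfrak K$ be the complex Lie algebra with generators $T_a$ and relations (5). Such "complete" algebras of quadratic systems, and their link with characteristic algebras, go back to Zhiber and Mukminov, see [17]. We prove what we need.

Let $\mathfrak K_\pm$ be generated by the $T_a$ of the two types. Viewed as rules for reordering words, the relations (5) have no overlaps. By the diamond lemma [18], $\mathfrak K_\pm$ are free and have zero intersection. For $y\in\mathfrak K_-$ and $i$ of type $u$, the Jacobi identity gives inductively
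$$[y,T_i]=b_i(y)T_i-\delta_iy.$$
Here $b_i$ is the character with $b_i(T_j)=M_{ij}$. The linear map $\delta_i$ of $\mathfrak K_-$ satisfies $\delta_iT_j=M_{ji}T_j$ and
$$\delta_i[y,y']=[\delta_iy,y']+[y,\delta_iy']+b_i(y')\delta_iy-b_i(y)\delta_iy'.\tag{10}$$
Thus $\mathfrak K=\mathfrak K_+\oplus\mathfrak K_-$. Each $\delta_i$ preserves the span $\mathfrak K_-^{\le n}$ of commutators of length at most $n$.

**Proposition 7.** *An irreducible system is Darboux integrable if and only if it has a split representation with $\mathbb F=\mathbb C$. The kernels $\mathfrak J_\pm$ of the maps $\mathfrak K_\pm\to\mathfrak L$ are then ideals of $\mathfrak K$.*

*Proof.* Define a homomorphism $\phi$ on $\mathfrak K_-$ by $\phi(T_j)=-X_j$. Induction using (10) gives
$$\phi(y)u_i=-b_i(y)u_i,\qquad[\phi(y),D]=\sum_iu_i\phi(\delta_iy).\tag{11}$$

Suppose that a split representation over $\mathbb C$ is given, and let $y\in\mathfrak J_-$. The image of $b_i(y)T_i-\delta_iy$ vanishes. Since $\mathfrak L_+\cap\mathfrak L_-=0$, we get $b_i(y)=0$ and $\delta_iy\in\mathfrak J_-$. So $\mathfrak J_-$ is an ideal of $\mathfrak K$. By (11) and induction on the order of derivatives, $\phi(\mathfrak J_-)=0$. Hence the characteristic algebra has finite dimension. The same argument applies to the second one.

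For the converse, let $N$ be the kernel of the $\mathcal F$-linear extension of $\phi$ to $\mathcal F\otimes\mathfrak K_-^{\le n}$. By (11), $N$ is stable under $D-\sum u_i\delta_i$. Take a basis of $N$ in reduced echelon form. Stability expresses the $D$-derivative of each entry as a polynomial in the entries and the $u_i$.

But $D$ raises the differential order of every nonconstant function. Considering a nonconstant entry of maximal order would give a contradiction, so all entries are constant.

It follows that $\ker\phi$ is stable under each $\delta_i$, and that $\dim_{\mathbb C}\phi(\mathfrak K_-)$ equals the dimension of the characteristic algebra. By (11), $b_i$ vanishes on $\ker\phi$, so $\ker\phi$ is an ideal of $\mathfrak K$. It contains no $T_j$, because $M$ has no zero column. For a Darboux integrable system, the quotient of $\mathfrak K$ by this ideal and by its counterpart in $\mathfrak K_+$ is the required representation. ∎

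## 5 Modified Toda field equations

### 5.1 Classification: general case

**Theorem 1.** *For an irreducible system (2) with arbitrary complex coefficients, the following are equivalent:*

*(i) it has the Painlevé property;*

*(ii) it has a split representation;*

*(iii) it is equivalent to one of $\mathsf O_m$ $(m\ge2)$, $\mathsf H_m$ $(m\ge3)$, $\mathsf P_m$ $(m\ge4$ even$)$, $\mathsf F_m$ $(m\ge3)$, $\mathsf F_3'$.*

*Proof.* Propositions 4 and 1 show that (i) implies (iii). Propositions 2 and 1 show that (ii) implies (iii). Propositions 5 and 3 give the converse implications. ∎

**Corollary 1.** *Every system (2) satisfying (i) or (ii) consists of mutually independent systems as in (iii), together with fields found from them by successive quadratures.*

*Proof.* Theorem 1 applies to each strongly connected component with more than one field. All fields of such a component lie in bonds, so by (C0) no arrow enters it from outside. The remaining fields lie on no directed cycle. They can be ordered so that each satisfies a linear first-order equation with a known coefficient. ∎

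**Theorem 2.** *An irreducible system (2) is Darboux integrable if and only if it is equivalent to $\mathsf O_m$ or $\mathsf H_m$.*

*Proof.* By Proposition 7 and Theorem 1, we must decide which systems of the list have a split representation over $\mathbb C$.

*The systems $\mathsf H_m$ and $\mathsf O_m$.* On the graph of $\mathsf H_m$ put $d_0=1$ and $d_k=G_{k-1,k}/d_{k-1}$. Then $G_{pq}=d_pd_q$ on every edge, including $(0,2)$. Let $\Delta=\operatorname{diag}(d_p)$. The map $X\mapsto\Delta X\Delta$ carries $[\cdot,\cdot]_G$ to the same bracket at $\lambda=1$, and carries $T_{pq}$ to $E_{pq}$. So the $T_{pq}$ generate a finite-dimensional complex Lie algebra, as required. The open chains are subsystems of the chains $\mathsf H_m$.

*The systems $\mathsf P_m$, $\mathsf F_3$, $\mathsf F_3'$.* Suppose that $\mathsf P_m$ has a split representation over $\mathbb C$. Put $\omega=e^{2\pi i/m}$, $c=\omega-\omega^{-1}\neq0$, and
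$$U=\sum_{k\text{ odd}}T_k,\quad V=\sum_{k\text{ even}}T_k,\quad P=\sum_{k\text{ odd}}\omega^kT_k,\quad Q=\sum_{k\text{ even}}\omega^kT_k.$$
By (5), $[U,V]=0$, $[P,V]=cQ$ and $[Q,U]=cP$.

Let $E\subset\mathfrak L_+$ be the span of the elements $(\operatorname{ad}U)^nP$. On $E$ we have $\operatorname{ad}V\operatorname{ad}U=c^2$. So $\operatorname{ad}U$ is injective on $E$, and hence bijective. Write $P=[U,P']$ with $P'\in E$. Then $-cQ=c^2P'$ lies in $\mathfrak L_+\cap\mathfrak L_-$, so $Q=0$.

However, (6) gives $[Q,T_1]\equiv c\omega T_1\not\equiv0\pmod{\mathfrak L_-}$, a contradiction. The systems $\mathsf F_3$ and $\mathsf F_3'$ are excluded as well. Indeed, two middle fields with opposite pairs of signs, together with $w_1$ and $w_3$, form a subsystem equivalent to $\mathsf P_4$.

*The systems $\mathsf F_m$, $m\ge4$.* We first check that $G$ is nondegenerate. For odd $m$ the matrix $R$ is invertible. For even $m$ its kernel is spanned by $e=e_{m-1}-e_m$, and $e^\top Se=-2$. So $\det G\not\equiv0$ in both cases. Over the algebraic closure of $\mathbb C(\lambda)$, the bracket $[\cdot,\cdot]_G$ therefore defines the simple algebra $\mathfrak s\cong so(m+1)$.

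Next we show that the edges generate $\mathfrak s$. Put $W_k=\langle e_0,\dots,e_k\rangle$ and $(a,b)=a^\top Gb$. The first triangle spans $\Lambda^2W_2$. Suppose that $\Lambda^2W_k$ is generated, and let $W'$ be the space of $w\in W_k$ for which $w\wedge e_{k+1}$ is generated.

By (7), $w\in W'$ implies $(b,w)a-(a,w)b\in W'$ for all $a,b\in W_k$. Thus $W'$ contains the hyperplane $w^\perp\subset W_k$ whenever $w\in W'$ is outside the radical of $W_k$. The vector $e_k$ is such a $w$. If $W'\neq W_k$, then $W'$ is a totally isotropic hyperplane, so the form has rank at most two on $W_k$. This is impossible, since it is nondegenerate on $W_2$. The induction is complete.

Now suppose that $\mathsf F_m$ has a split representation over $\mathbb C$. The ideals $\mathfrak J_\pm$ of Proposition 7 have zero intersection, so they commute. Under the homomorphism $\mathfrak K\to\mathfrak s$ given by Proposition 3, they span commuting ideals of $\mathfrak s$. Hence one of them, say $\mathfrak J_+$, maps to zero.

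For constant fields, $\operatorname{ad}U$ preserves the finite-dimensional complex spaces $\mathfrak K_+/\mathfrak J_+\oplus\mathfrak K_-^{\le n}$. For large $n$ the image of this space spans $\mathfrak s$. So all eigenvalues of $\operatorname{ad}U$ on $\mathfrak s$ are complex constants. They are the pairwise sums of the eigenvalues of $UG$, which are therefore constant too. This contradicts Proposition 6. ∎

### 5.2 Exceptional Lie algebras

**Corollary 2.** *Let the $\alpha_j$ be the simple roots and the lowest root of $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. Let the $u_i$ be coordinates in any basis of the Cartan subalgebra, and let the $\beta_i$ be arbitrary. If (2) satisfies (i) or (ii), then it is reducible, and it consists of Darboux integrable systems and quadratures.*

*Proof.* Up to a factor, the $\alpha_j$ satisfy exactly one linear relation. Its coefficients are the labels of the extended Dynkin diagram, which include $1$, $2$ and $3$.

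Take an irreducible component. No arrow enters it, so any relation among its rows of type $v$ is a relation among the $\alpha_j$. In particular, it has no clones of type $v$. Rescaling fields and merging clones of type $u$ do not change these relations. We may thus assume that the component belongs to the list, with the fields of type $v$ at the sites of either parity.

For $\mathsf P_m$, the rows of one parity sum to zero. For $\mathsf F_3$ and $\mathsf F_3'$, two of these rows are opposite. For $\mathsf F_m$ with $m\ge4$, there is a relation with coefficients $1$ at the forks and $2$ elsewhere. None of these relations has three different nonzero coefficients, so the component is $\mathsf O_m$ or $\mathsf H_m$.

In these two cases, any relation has the same sum of coefficients at all sites of the given parity, and equal coefficients within the fork. Its coefficients take at most two values. So the component cannot contain all the $v_j$. Corollary 1 and Theorem 2 finish the proof. ∎

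### 5.3 Example: a new $so(2n+1)$-modified Toda field equation

Consider $\mathsf F_{2n}$ with $n\ge2$. It has $n+1$ fields of each type. Write the fields of type $u$ as $\partial_x\psi_1,\dots,\partial_x\psi_{n-1},\partial_x\psi_\pm$, and put $\psi_n=\psi_++\psi_-$. The equations at the even sites are solved by
$$w_2=e^{\psi_2-\psi_1}+e^{\psi_2+\psi_1},\qquad w_{2i}=e^{\psi_{i+1}-\psi_i}\ \ (1<i<n),\qquad w_{2n}=e^{-\psi_n}.$$
The remaining equations become
$$\begin{aligned}
\partial^2_{xt}\psi_i&=\partial_x\psi_i\,(w_{2i}-w_{2i-2}),\qquad1\le i\le n-1,\\
\partial^2_{xt}\psi_\pm&=\partial_x\psi_\pm\big(\pm e^{-\psi_+-\psi_-}-w_{2n-2}\big).
\end{aligned}\tag{12}$$
The product $(\partial_x\psi_1\cdots\partial_x\psi_{n-1})^2\,\partial_x\psi_+\,\partial_x\psi_-$ does not depend on $t$.

For $n=2$ the system is (3), and its $U$–$V$ pair is
$$U=u_1E_{01}+u_+E_{23}+u_-E_{24},\qquad V=\lambda^{-1}(v_+E_{12}+v_-E_{02}+v_2E_{34}).$$
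The nonzero entries of the symmetric matrix $G$ above the diagonal are $G_{01}=G_{23}=G_{24}=1$ and $G_{02}=G_{12}=G_{34}=\lambda$.

Setting $\psi_-=0$ in (12) gives $\mathsf H_{2n}$, the $so(2n+1)$ system of [1]. By Theorem 2 this reduction is Darboux integrable, whereas $\mathsf F_{2n}$ is not.

**Remark 2.** The relation with ordinary Toda equations was left open in [1]. For $\mathsf H_{2n}$ it is a Miura map. Put $W_\pm=\pm w_1z_\pm$ and $W_k=w_{2k-1}w_{2k}$ for $2\le k\le n$. Then $w_1w_2=W_+-W_-$ and $\partial_xw_2=w_2w_3-W_+-W_-$. Differentiating (4) gives
$$\partial^2_{xt}\log W_\pm=W_2-2W_\pm,\qquad\partial^2_{xt}\log W_k=W_{k+1}-2W_k+W_{k-1},$$
with $W_1=W_++W_-$ and $W_{n+1}=0$. These are the Toda field equations of finite type $D_{n+1}$.

### 5.4 Example: the tetrahedral system

For $\mathsf F_3$, put $w_1=\partial_x\psi_1$ and $w_3=\partial_x\psi_2$, and take the middle fields to be $e^{\eta\psi_2-\varepsilon\psi_1}$. We obtain
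$$\partial^2_{xt}\psi_1=4\,\partial_x\psi_1\cosh\psi_1\cosh\psi_2,\qquad\partial^2_{xt}\psi_2=-4\,\partial_x\psi_2\cosh\psi_1\cosh\psi_2.$$
Proposition 3 gives it a $4\times4$ pair. It has four exponents in two variables, whereas the simple roots and the lowest root of an algebra of rank two supply only three.

## 6 Conclusion and discussion

We have found all irreducible Volterra coupled systems that have the Painlevé property, admit a split representation, or are Darboux integrable. One family of quasigraded Lie algebras, defined by adjacency matrices of graphs, gives $U$–$V$ pairs for all of them. The classification adds the series $\mathsf F_{2n}$ and the tetrahedral system to those of [1], and rules out irreducible exceptional analogues.

Two questions remain open. We have not decided whether the systems $\mathsf F_m$ are related to ordinary affine Toda equations by Bäcklund transformations. Also, our theorems concern the diagonal form (2), which is the form obtained in [1]. More general quadratic systems $\partial_tu=\sum_jv_jB_ju$, $\partial_xv_j=v_j\alpha_j(u)$, with matrices $B_j$ that cannot be diagonalized simultaneously, require a separate classification.
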